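\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Hausdorff matrices on Sobolev-Lebesgue sequence spaces]{Hausdorff matrices, generalized Ces\`aro operators and analytic Fourier multipliers}
\author{Claude}
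\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B37, 40G05, 47A10, 47A53, 42A45}
\keywords{Hausdorff matrices, Ces\`aro operators, commutant, Fourier multipliers, essential spectrum}

\begin{abstract}
We determine all Hausdorff matrices which are bounded on $\ell^p$, or on the Sobolev-Lebesgue sequence spaces $\tau_p^\alpha$, for $1<p<\infty$. They form the commutant of the Ces\`aro operator, and this algebra is isometrically isomorphic to the algebra of $L^p$ Fourier multipliers which extend boundedly and analytically to a half-plane. We obtain the norm, essential norm, spectrum, essential spectrum and Fredholm index of each of these matrices. The spectrum is the closed range of the symbol for all of them if and only if $p=2$. As a special case we extend the spectral theorem of Abadias and Miana for generalized Ces\`aro operators to the optimal range of orders. Finally, we answer their three questions about the spectral curves.
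\end{abstract}

\maketitle

\section*{Introduction}

Let $\mu$ be a complex sequence and write $W\mu(n):=\mu(n)-\mu(n+1)$. The Hausdorff means of a sequence $f$ are
$$
H[\mu]f(n):=\sum_{j=0}^n\binom nj W^{n-j}\mu(j)\,f(j),\qquad n\in\N_0 .
$$
They go back to Hurwitz and Silverman \cite{HS} and to Hausdorff \cite{Hausdorff}. In terms of the Ces\`aro numbers $k^\beta(n):=\beta(\beta+1)\cdots(\beta+n-1)/n!$, the choice $\mu=1/k^{\beta+1}$ gives the generalized Ces\`aro operator
$$
\CC_\beta f(n)=\frac1{k^{\beta+1}(n)}\sum_{j=0}^nk^\beta(n-j)f(j),\qquad \beta\in\C\setminus\{-1,-2,\dots\}.
$$

In 1943 Hardy \cite{Hardy} computed the $\ell^p$ norm of $H[\mu]$ when $\mu$ is the moment sequence of a positive measure. Spectra were studied by Rhoades \cite{Rhoades}, and Leibowitz \cite{Leibowitz} found the spectrum on $\ell^p$ for absolutely continuous measures satisfying Hardy's integrability condition. For $p=2$ the theory is complete. By the work of Kriete and Trutt \cite{KT} and of Shields and Wallen \cite{SW}, the commutant of $\CC_1$ on $\ell^2$ is a copy of $H^\infty$, and Deddens \cite{Deddens} determined the spectra of all bounded Hausdorff matrices on $\ell^2$; see also the survey \cite{Ross}. That there are difficulties in extending this description to $p\ne2$ is pointed out in \cite{Gtalk}. Even the norm of $\CC_1-I$ on $\ell^p$, asked for by Bennett in 1996, was found only recently, by Sinnamon \cite{Sinnamon}.

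Abadias and Miana \cite{AM} introduced the spaces $\tau_p^\alpha$, $\alpha\ge0$, which are defined by fractional differences and satisfy $\tau^0_p=\ell^p$. Let $1/p+1/q=1$ and
\begin{equation}\label{symbol}
\varphi_\beta(z):=\frac{\Gamma(\beta+1)\Gamma(z+1/q)}{\Gamma(z+\beta+1/q)} .
\end{equation}
Their main theorem \cite[Theorem 7.6]{AM} states that, for $\Real\beta>0$, the spectrum of $\CC_\beta$ on $\tau_p^\alpha$ and that of its transpose $\CC_\beta^*$ on $\tau_q^\alpha$ equal $\overline{\varphi_\beta(\C_+)}$.

In this paper we treat every Hausdorff matrix. Let $M_p$ be the algebra of Fourier multipliers of $L^p(\R)$. Let $\A_p$ consist of the bounded analytic functions $\varphi$ on $\C_+$ whose boundary function $\varphi(i\,\cdot)$ lies in $M_p$. For $1<p<\infty$ and $\alpha\ge0$ we prove in Theorem \ref{main} that
$$
H[\mu]\ \text{is bounded on }\tau_p^\alpha\iff \mu(n)=\varphi(n+1/p)\ \text{ for some }\varphi\in\A_p .
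$$
These operators, denoted by $H_\varphi$, are exactly the bounded operators which commute with $\CC_1$, and
\begin{gather*}
\|H_\varphi\|=\|H_\varphi\|_{\rm ess}=\|\varphi(i\,\cdot)\|_{M_p},\\
\sigma(H_\varphi)=\overline{\varphi(\C_+)}\cup\Sigma_p(\varphi),\qquad
\sigma_{\rm ess}(H_\varphi)=\Cl(\varphi)\cup\Sigma_p(\varphi).
\end{gather*}
Here $\Sigma_p(\varphi)$ is the spectrum of $\varphi(i\,\cdot)$ in $M_p$, and $\Cl(\varphi)$ is the cluster set of $\varphi$ at the boundary of $\C_+$, including $\infty$. The Fredholm index of $H_\varphi-\lambda$ is minus the number of zeros of $\varphi-\lambda$. To our knowledge these results are new for $p\neq2$ already on $\ell^p$.

The term $\Sigma_p(\varphi)$ can be dropped for large classes of symbols, but not in general when $p\ne2$ (Theorem \ref{natural}). So the form of the spectrum found in \cite{AM, Deddens, Leibowitz} does not persist. For the Ces\`aro operators we show that $\CC_\beta$ is bounded if and only if $\Real\beta\ge0$, and that for imaginary orders the essential spectrum contains an annulus (Theorem \ref{cesaro}). The three questions of \cite[Section 8]{AM} are answered in the last section.

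The main idea is to compare the semigroup of Euler means, which is the semigroup used in \cite{AM}, with the dilation group of $L^p(0,\infty)$. A Poisson process exhibits the first as a compression of the second, and this gives the upper bound for the norm. Rescaling gives the opposite bound, and with it the necessity of the multiplier condition. The upper bound is an instance of transference in the sense of Coifman and Weiss \cite{CW}; see \cite{Haase} for semigroups and for algebras of analytic multipliers. The relation between binomial and Poisson means is classical, and the use of eigenvectors of the adjoint to describe a commutant comes from \cite{SW}.

Among more recent work, the closest is that of Abadias and Oliva-Maza \cite{AO}. They obtain spectra and essential spectra for a class of generalized Hausdorff operators, given by measures, on spaces of holomorphic functions on the disc. That setting meets ours at $H^2=\ell^2$. Ces\`aro operators on Sobolev spaces of the half-line are studied in \cite{LMPS}.

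\medskip
\noindent{\bf Notation.} We put $\N_0=\{0,1,2,\dots\}$ and $\C_+=\{\Real z>0\}$, and $\D$ is the open unit disc. The exponents $p,q$ are conjugate. We write $X_p=\ell^p$ for $1<p<\infty$ and $X_\infty=c_0$, so that $X_p^*=\ell^q$ under the bilinear pairing. A star denotes the Banach adjoint or the transposed matrix, and $c_{0,0}$ is the space of finitely supported sequences. The essential spectrum $\sigma_{\rm ess}(R)$ is the set of $\lambda$ for which $R-\lambda$ is not Fredholm, and $\|R\|_{\rm ess}$ is the distance from $R$ to the compact operators. We use $\hat u(\xi)=\int e^{-i\xi s}u(s)\,ds$ and $\LL\nu(z)=\int_{[0,\infty)}e^{-tz}d\nu(t)$. Recall that $\sum_nk^\beta(n)z^n=(1-z)^{-\beta}$ on $\D$, whence $k^\beta*k^\gamma=k^{\beta+\gamma}$. Results of \cite{AM} are numbered as in the arXiv version.

\section{Analytic multipliers and quotients of Gamma functions}

For $1\le p<\infty$, $M_p$ is the commutative Banach algebra of those $m\in L^\infty(\R)$ for which $u\mapsto(m\hat u)^\vee$ is bounded on $L^p(\R)$, with the operator norm. We put $M_\infty:=M_1$. The following facts are standard \cite{Grafakos}. One has $M_p=M_q$ isometrically, $M_2=L^\infty$, and $\|m\|_\infty\le\|m\|_{M_p}\le\|m\|_{M_1}$. The algebra $M_1$ consists of the Fourier transforms of finite measures, with the total variation norm. Convolution with a probability density does not increase the $M_p$ norm. Finally, by Mikhlin's theorem, a bounded $m\in C^1(\R\setminus\{0\})$ with $\xi m'(\xi)$ bounded lies in $M_p$ for $1<p<\infty$.

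\begin{definition}
For $1<p\le\infty$, let $\A_p$ be the algebra of $\varphi\in H^\infty(\C_+)$ with $\varphi(i\,\cdot)\in M_p$, normed by $\|\varphi\|_{\A_p}:=\|\varphi(i\,\cdot)\|_{M_p}$. We denote by $\Sigma_p(\varphi)$ the spectrum of $\varphi(i\,\cdot)$ in $M_p$. We denote by $\Cl(\varphi)$ the set of limits of sequences $\varphi(w_k)$, where $(w_k)\subset\C_+$ eventually leaves every compact subset of $\C_+$.
\end{definition}

Thus $\lambda\notin\Cl(\varphi)$ means that $|\varphi-\lambda|$ is bounded below outside a compact subset of $\C_+$, and $\overline{\varphi(\C_+)}=\varphi(\C_+)\cup\Cl(\varphi)$.

\begin{lemma}\label{approx}
For $\varphi\in\A_p$ there are $h_\varepsilon\in L^1(0,\infty)$ such that $\|\LL h_\varepsilon\|_{\A_p}\le\|\varphi\|_{\A_p}$ and $\LL h_\varepsilon\to\varphi$ pointwise on $\C_+$ as $\varepsilon\to0$. Moreover, $\A_\infty$ is the set of Laplace transforms of finite measures on $[0,\infty)$.
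\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ put $\varphi_{(\varepsilon)}(z)=\varphi(z+\varepsilon)/(1+\varepsilon z)$. The function $\varphi(\varepsilon+i\,\cdot)$ is a Poisson integral of $\varphi(i\,\cdot)$, and $1/(1+\varepsilon z)$ is the Laplace transform of a probability density. Hence $\|\varphi_{(\varepsilon)}\|_{\A_p}\le\|\varphi\|_{\A_p}$. Since $\varphi_{(\varepsilon)}$ lies in $H^2$ of the half-plane $\Real z>-\varepsilon/2$, the Paley--Wiener theorem gives $\varphi_{(\varepsilon)}=\LL h_\varepsilon$ with $e^{\varepsilon t/2}h_\varepsilon\in L^2(0,\infty)$. So $h_\varepsilon\in L^1$.

If $p=\infty$, the $h_\varepsilon$ are bounded in $L^1$, and a weak$^*$ cluster point $\nu$ satisfies $\LL\nu=\varphi$. Conversely, $\LL\nu\in\A_\infty$ for every finite $\nu$.
\end{proof}

\begin{lemma}\label{tame}
Let $\varphi\in\A_p$. Then $\Sigma_p(\varphi)\subset\Cl(\varphi)$ in each of the following cases:
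\begin{itemize}
\item[(a)] $p=2$;
\item[(b)] $p<\infty$, and $m=\varphi(i\,\cdot)$ is $C^1$ on $\R\setminus\{0\}$ with $\xi m'(\xi)$ bounded;
\item[(c)] $\varphi=\LL\nu$, where $\nu$ is a finite measure without singular continuous part.
\end{itemize}
\end{lemma}

\begin{proof}
If $\lambda\notin\Cl(\varphi)$, then $1/(\varphi(i\,\cdot)-\lambda)$ is bounded. This settles (a), and (b) follows from Mikhlin's theorem. For (c) apply to $\nu-\lambda\delta_0$ the theorem of Wiener and Pitt \cite{WP}: if a finite measure on $\R$ has no singular continuous part and its Fourier transform is bounded away from zero, then the reciprocal of that transform is in $M_1$.
\end{proof}

As in \cite{AM}, let $\Gamma_{p,\beta}$ be the closure of the curve $\varphi_\beta(i\R)$, with $\varphi_\beta$ given by \eqref{symbol}. For real $\gamma\ne0$ consider the annulus
$$
\Omega_\gamma:=\Big\{\lambda\in\C:\ \frac{2\pi|\gamma|}{e^{2\pi|\gamma|}-1}\le|\lambda|^2\le\frac{2\pi|\gamma|}{1-e^{-2\pi|\gamma|}}\Big\}.
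$$

\begin{lemma}\label{gamma}
Suppose that $\Real\beta>0$ and $1<p\le\infty$, or that $\beta=i\gamma$ with $\gamma\in\R\setminus\{0\}$ and $1<p<\infty$. Then $\varphi_\beta\in\A_p$, it has no zeros on $\overline{\C_+}$, and $\Sigma_p(\varphi_\beta)\subset\Cl(\varphi_\beta)$. The set $\Cl(\varphi_\beta)$ is $\Gamma_{p,\beta}$ in the first case and $\Gamma_{p,\beta}\cup\Omega_\gamma$ in the second.
\end{lemma}

\begin{proof}
The function $\varphi_\beta$ is analytic and zero-free for $\Real z>-1/q$. By Stirling's formula,
\begin{equation}\label{stirling}
\varphi_\beta(z)=\Gamma(\beta+1)z^{-\beta}\big(1+O(1/|z|)\big),\qquad z\to\infty,\quad|\arg z|\le3\pi/4 .
\end{equation}
If $\Real\beta>0$, then $\varphi_\beta(\infty)=0$ and $\varphi_\beta$ is the Laplace transform of the integrable function $\beta(1-e^{-t})^{\beta-1}e^{-t/q}$. So Lemma \ref{tame}(c) applies.

If $\beta=i\gamma$, then \eqref{stirling} and Cauchy's estimates show that $\varphi_\beta$ is bounded on $\C_+$ and satisfies the condition in Lemma \ref{tame}(b). Since $z^{-i\gamma}=e^{\gamma\arg z}e^{-i\gamma\log|z|}$, the cluster values at $\infty$ fill the annulus with radii $|\Gamma(1+i\gamma)|e^{\pm\pi\gamma/2}$. This is $\Omega_\gamma$, because $|\Gamma(1+i\gamma)|^2=\pi\gamma/\sinh\pi\gamma$.
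\end{proof}

For real $\beta>0$ put $a=1/q$ and $\psi=\Gamma'/\Gamma$. The product formula for $\Gamma$ gives $\varphi_\beta(it)=\rho_\beta(t)e^{-i\theta_\beta(t)}$, where
\begin{equation}\label{polar}
\rho_\beta(t)^2=\varphi_\beta(0)^2\prod_{k=0}^\infty\frac{1+t^2/(a+\beta+k)^2}{1+t^2/(a+k)^2},\qquad
\theta_\beta(t)=\int_a^{a+\beta}\Imag\psi(x+it)\,dx .
\end{equation}
The function $\rho_\beta$ is even and $\theta_\beta$ is odd.

\begin{lemma}\label{phase}
Let $\beta>0$ and $t>0$.
\begin{itemize}
\item[(i)] $\rho_\beta$ decreases strictly on $[0,\infty)$ from $\varphi_\beta(0)$ to $0$.
\item[(ii)] $\theta_\beta(t)$ is positive and increases to $\infty$ as a function of $\beta$, and $\theta_1(t)=\arctan(t/a)$.
\item[(iii)] If $\beta\ge1$, then $\theta_\beta$ increases strictly on $[0,\infty)$ from $0$ to $\beta\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Each factor in \eqref{polar} is strictly decreasing, so (i) follows from \eqref{stirling}. For $x>0$ we have $\Imag\psi(x+it)=\sum_{k\ge0}t/((x+k)^2+t^2)$. Comparison with an integral gives
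$$
\arctan(t/x)\le\Imag\psi(x+it)\le\arctan(t/x)+1/t .
$$
Together with $\varphi_1(z)=1/(z+a)$, this proves (ii) and the limit in (iii).

By the reflection formula, $\Real\psi'(\frac12+it)=\pi^2/(2\cosh^2\pi t)>0$. Since $\psi'$ is bounded and analytic on $\Real w\ge\frac12$, the Poisson formula shows that $\Real\psi'>0$ there. Hence, for $\beta\geq1$,
$$
\theta_\beta'(t)=\frac a{a^2+t^2}+\int_{a+1}^{a+\beta}\Real\psi'(x+it)\,dx>0.\qedhere
$$
\end{proof}

\section{Hausdorff matrices and Ces\`aro numbers}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume that
$$
1<p\le\infty,\qquad\alpha\ge0,\qquad\kappa:=\alpha+1/p>0,
$$
and we put $z_n:=n+\kappa$. We work with the generalized Hausdorff matrices of Endl and Jakimovski (see \cite{Endl}). These are the lower triangular matrices with entries
$$
H^\alpha[\mu](n,j):=\binom{n+\alpha}{n-j}W^{n-j}\mu(j),\qquad0\le j\le n.
$$
If $\mu(n)=\varphi(z_n)$ we write $H^\alpha_\varphi$, and $H_\varphi:=H^0_\varphi$. The symbol $e^{-tz}$, $t\ge0$, gives
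\begin{equation}\label{euler}
T_p^\alpha(t)(n,j)=e^{-t/p}\binom{n+\alpha}{n-j}e^{-t(j+\alpha)}(1-e^{-t})^{n-j},
\end{equation}
and $H^\alpha_{\LL\nu}=\int T^\alpha_p(t)\,d\nu(t)$ entry by entry. Beta integrals then show that the symbol $1/(z+1/q)$ gives
$$
G_\alpha f(n):=\frac1{n+\alpha+1}\sum_{j=0}^nf(j),
$$
and that $\CC_\beta=H_{\varphi_\beta}=H[1/k^{\beta+1}]$ for $\Real\beta>0$. The identity $\CC_\beta=H[1/k^{\beta+1}]$ extends to all $\beta\notin\{-1,-2,\dots\}$, since the entries are rational in $\beta$. By Hardy's inequality, $G_\alpha$ is bounded on $X_p$. Define
$$
e_z(n)=e^\alpha_z(n):=\frac{k^{\kappa-z}(n)}{k^{\alpha+1}(n)}=\prod_{l=0}^{n-1}\Big(1-\frac{z+1/q}{l+\alpha+1}\Big).
$$
For $\alpha=0$, parts (i) and (iii) of the next lemma belong to the known spectral theory of $\CC_1$; see \cite{Gonzalez}.

\begin{lemma}\label{eigen}
\begin{itemize}
\item[(i)] The map $z\mapsto e_z$ is analytic from $\C_+$ to $\ell^q$. The eigenvalues of $G_\alpha^*$ are the numbers $1/(z+1/q)$, $z\in\C_+$, and the corresponding eigenspaces are $\C e_z$.
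\item[(ii)] The vectors $e_{z_m}$, $m\in\N_0$, form a basis of $c_{0,0}$, and $H^\alpha[\mu]^*e_{z_m}=\mu(m)e_{z_m}$ for every $\mu$. In particular, the matrices $H^\alpha[\mu]$ commute with each other.
\item[(iii)] For $w\in\C_+$, the operator $I-(w+1/q)G_\alpha$ is Fredholm of index $-1$ on $X_p$.
\end{itemize}
\end{lemma}

\begin{proof}
From $|1-\zeta|\le\exp(-\Real\zeta+|\zeta|^2/2)$ we get
\begin{equation}\label{product}
\prod_{l=j}^{n-1}\Big|1-\frac{z+1/q}{l+\alpha+1}\Big|\le C_z\Big(\frac{j+1}{n+1}\Big)^{\Real z+1/q},\qquad0\le j\le n,
\end{equation}
with $C_z$ locally bounded in $z$.

(i) Analyticity follows from \eqref{product} with $j=0$. For $g\in\ell^q$, the equation $G_\alpha^*g=\lambda g$ is equivalent to
$$
\lambda\,(g(n)-g(n+1))=g(n)/(n+\alpha+1),\qquad n\in\N_0.
$$
If $g\ne0$ this forces $\lambda\ne0$. Writing $\lambda=1/(z+1/q)$, we get $g=g(0)e_z$. If $\Real z\le0$, then $z$ is none of the $z_m$, so $|e_z(n)|\sim c\,n^{-\Real z-1/q}$ with $c>0$, and $e_z\notin\ell^q$.

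(ii) The support of $e_{z_m}$ is $\{0,\dots,m\}$, which gives the first claim. The identity is linear in $(\mu(0),\dots,\mu(m))$, so it suffices to check it for $\mu(n)=r^n$, $0<r<1$. For $n\ge j$ we have $\binom{n+\alpha}{n-j}e_{z_m}(n)=k^{j-m}(n-j)e_{z_m}(j)$. Therefore
$$
H^\alpha[\mu]^*e_{z_m}(j)=r^je_{z_m}(j)\sum_{l=0}^\infty k^{j-m}(l)(1-r)^l=r^me_{z_m}(j).
$$

(iii) Put $s=w+1/q$ and $\delta=\Real s>1/q$. By (i), the kernel of $I-sG_\alpha^*$ has dimension one, so it is enough to show that this operator is onto. Given $h\in\ell^q$, define
$$
F(0)=0,\qquad F(n+1)=\Big(1-\frac s{n+\alpha+1}\Big)F(n)-\frac{h(n)}{n+\alpha+1}.
$$
By \eqref{product}, $|F(n)|\le C\sum_{j\le n}K(n,j)|h(j)|$, where $K(n,j)=(n+1)^{-\delta}(j+1)^{\delta-1}$. Since $\delta>1/q$,
$$
\sum_{j\le n}K(n,j)(j+1)^{-1/q}\le C(n+1)^{-1/q},\qquad
\sum_{n\ge j}K(n,j)(n+1)^{-1/p}\le C(j+1)^{-1/p}.
$$
Schur's test gives $F\in\ell^q$. The sequence $g=h+sF$ satisfies $F(n)-F(n+1)=g(n)/(n+\alpha+1)$. Hence $F=G_\alpha^*g$ and $(I-sG_\alpha^*)g=h$.
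\end{proof}

\begin{proposition}\label{commutant}
A bounded operator $R$ on $X_p$ commutes with $G_\alpha$ if and only if its matrix is $H^\alpha[\mu]$ for some $\mu$. In that case $R=H^\alpha_\varphi$ for a unique $\varphi\in H^\infty(\C_+)$, and
\begin{equation}\label{eigeneq}
R^*e_z=\varphi(z)e_z,\qquad z\in\C_+ .
\end{equation}
If moreover $R\ne0$, then $R$ is injective.
\end{proposition}

\begin{proof}
A bounded $H^\alpha[\mu]$ commutes with $G_\alpha$ by Lemma \ref{eigen}(ii). Suppose that $R$ commutes with $G_\alpha$. By Lemma \ref{eigen}(i), \eqref{eigeneq} holds with $\varphi(z)=(R^*e_z)(0)$. This function is analytic, and $|\varphi|\le\|R\|$. By Lemma \ref{eigen}(ii), $R^*$ and $(H^\alpha_\varphi)^*$ agree on $c_{0,0}$, so $R=H^\alpha_\varphi$. The symbol is unique because $(z_n)$ violates the Blaschke condition.

Finally, if $Rf=0$, then $\varphi(z)\langle f,e_z\rangle=0$ on $\C_+$. If $\varphi\not\equiv0$, the analytic function $\langle f,e_z\rangle$ vanishes identically, and so $f=0$.
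\end{proof}

\section{Semigroups on sequence spaces and Poisson processes}\label{s3}

Let $\xi_0$ be a random variable with the Gamma distribution of shape $\alpha$ and scale one ($\xi_0=0$ if $\alpha=0$). Let the increments $\xi_{n+1}-\xi_n$ be exponential with mean one, independent of each other and of $\xi_0$. Put $I_n=[\xi_n,\xi_{n+1})$ and
$$
\pi_n(x):=\frac{e^{-x}x^{n+\alpha}}{\Gamma(n+\alpha+1)},\qquad x>0 .
$$
Then $\pi_n$ is the density of $\xi_{n+1}$. Since $\xi_n$ is Gamma distributed with shape $n+\alpha$, integration of $e^{-(x-\xi_n)}$ over $\{\xi_n\le x\}$ gives $\mathbb P(x\in I_n)=\pi_n(x)$. In particular $\sum_n\pi_n\le1$.

For a sequence $f$ define the random step function $Jf:=\sum_nf(n)\mathbf 1_{I_n}$ on $(0,\infty)$. The intervals are disjoint and have mean length one, so
\begin{equation}\label{isometry}
\E\|Jf\|_{L^r}^r=\|f\|_r^r\quad(1\le r<\infty),\qquad\|Jf\|_{L^\infty}\le\|f\|_\infty .
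\end{equation}

\begin{lemma}\label{dilation}
For $f,g\in c_{0,0}$ and $t>0$,
$$
\langle T^\alpha_p(t)f,g\rangle=\E\int_0^\infty e^{-t/p}Jf(e^{-t}x)\,Jg(x)\,dx .
$$
\end{lemma}

\begin{proof}
Let $0<y<x$. Given that $y\in I_j$, the points $\xi_n$ to the right of $y$ form a Poisson process of rate one, by the lack of memory of the exponential law. Hence
$$
\mathbb P(y\in I_j,\ x\in I_n)=\pi_j(y)\,e^{-(x-y)}\frac{(x-y)^{n-j}}{(n-j)!}\qquad(n\ge j),
$$
and this probability is zero for $n<j$. Taking $y=e^{-t}x$ and integrating in $x$, we obtain
$$
\frac{\Gamma(n+\alpha+1)}{\Gamma(j+\alpha+1)(n-j)!}\,e^{-t(j+\alpha)}(1-e^{-t})^{n-j}.
$$
Now compare with \eqref{euler}.
\end{proof}

\begin{proposition}\label{upper}
If $\varphi\in\A_p$, then $H^\alpha_\varphi$ is bounded on $X_p$ and $\|H^\alpha_\varphi\|\le\|\varphi\|_{\A_p}$.
\end{proposition}

\begin{proof}
Suppose first that $\varphi=\LL h$ with $h\in L^1(0,\infty)$, and put
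$$
P_hu(x):=\int_0^\infty h(t)e^{-t/p}u(e^{-t}x)\,dt .
$$
The isometry $u\mapsto e^{s/p}u(e^s)$ from $L^p(0,\infty)$ onto $L^p(\R)$ transforms $P_h$ into convolution with $h$. Hence $\|P_h\|=\|\varphi\|_{\A_p}$. For $f,g\in c_{0,0}$, Lemma \ref{dilation}, Fubini's theorem, H\"older's inequality and \eqref{isometry} give
$$
|\langle H^\alpha_\varphi f,g\rangle|=\Big|\E\int_0^\infty(P_hJf)\,Jg\,dx\Big|\le\|\varphi\|_{\A_p}\E\big(\|Jf\|_{L^p}\|Jg\|_{L^q}\big)\le\|\varphi\|_{\A_p}\|f\|_p\|g\|_q .
$$
The left side involves only finitely many values of $\varphi$. By Lemma \ref{approx}, the inequality therefore holds for all $\varphi\in\A_p$.

For $p=\infty$ we must also check that the columns lie in $c_0$. In this case $\varphi=\LL\nu$. By Lemma \ref{dilation}, $0\le T^\alpha_\infty(t)(n,j)\le\E|I_n|=1$, and by \eqref{euler} these entries tend to $0$ as $n\to\infty$. Dominated convergence finishes the proof.
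\end{proof}

\begin{proposition}\label{lower}
Let $\varphi\in H^\infty(\C_+)$ and suppose that $R=H^\alpha_\varphi$ is bounded on $X_p$. Then $\varphi\in\A_p$ and $\|\varphi\|_{\A_p}\le\|R\|_{\rm ess}$.
\end{proposition}

\begin{proof}
Define $Qu(n):=\int_0^\infty\pi_n(x)u(x)\,dx$. By Jensen's inequality and $\sum\pi_n\le1$, the map $Q:L^q(0,\infty)\to\ell^q$ is a contraction. For $0<\Real z<\kappa$, it sends the function $x^{-z-1/q}$ to the sequence
$$
E_z(n):=\frac{\Gamma(n+\kappa-z)}{\Gamma(n+\alpha+1)}=\frac{\Gamma(\kappa-z)}{\Gamma(\alpha+1)}\,e_z(n).
$$
Note that $|E_z(n)|\le E_{\Real z}(n)$ and that $E_{\Real z}\in\ell^q$.

Fix $u\in C_c^\infty(0,\infty)$ and $0<\varepsilon<\kappa$. The function $U(z)=\int_0^\infty u(x)x^{z+1/q-1}dx$ is entire and decreases rapidly in vertical strips. By Mellin inversion,
$$
u(x)=\frac1{2\pi i}\int_{\Real z=\varepsilon}U(z)x^{-z-1/q}dz .
$$
We define
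$$
v(x):=\frac1{2\pi i}\int_{\Real z=\varepsilon}\varphi(z)U(z)x^{-z-1/q}dz .
$$
By Cauchy's theorem and dominated convergence, the line may be moved to $\Real z=0$. Thus $v$ is continuous and $|v(x)|\le Cx^{-1/q}$. Moreover, the functions $\tilde u(s)=e^{-s/q}u(e^{-s})$ and $\tilde v(s)=e^{-s/q}v(e^{-s})$ are related by
\begin{equation}\label{multiplier}
\tilde v=\big(\varphi(i\,\cdot)\,\widehat{\tilde u}\,\big)^\vee .
\end{equation}

For $N\in\N$ let $u_N(x)=N^{-1/q}u(x/N)$ and $v_N(x)=N^{-1/q}v(x/N)$. Fubini's theorem gives
$$
Qu_N=\frac1{2\pi i}\int_{\Real z=\varepsilon}N^zU(z)E_z\,dz,\qquad
Qv_N=\frac1{2\pi i}\int_{\Real z=\varepsilon}N^z\varphi(z)U(z)E_z\,dz .
$$
Both are Bochner integrals in $\ell^q$, because $\|E_z\|_q\le\|E_\varepsilon\|_q$ on the line. From \eqref{eigeneq} we conclude that
\begin{equation}\label{intertwine}
R^*Qu_N=Qv_N .
\end{equation}

Fix $x>0$ and put $n=\lfloor Nx\rfloor$. Then $N^{1/q}Qv_N(n)=\E\,v(\xi_{n+1}/N)$, and $\xi_{n+1}/N\to x$ almost surely by the law of large numbers. For large $N$,
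$$
\E|v(\xi_{n+1}/N)|^2\le C^2N^{2/q}\frac{\Gamma(n+\alpha+1-2/q)}{\Gamma(n+\alpha+1)},
$$
which stays bounded as $N\to\infty$. By uniform integrability, $N^{1/q}Qv_N(\lfloor Nx\rfloor)\to v(x)$. Fatou's lemma now yields
$$
\|v\|_{L^q}^q\le\liminf_{N\to\infty}\int_0^\infty N|Qv_N(\lfloor Nx\rfloor)|^qdx=\liminf_{N\to\infty}\|Qv_N\|_q^q .
$$

Finally, $\|Qu_N\|_q\le\|u\|_{L^q}$ and $|Qu_N(n)|\le N^{-1/q}\|u\|_\infty$, so $Qu_N\to0$ weak$^*$ in $\ell^q$. If $K$ is compact on $X_p$, it follows that $\|K^*Qu_N\|_q\to0$. With \eqref{intertwine} we obtain
$$
\|\tilde v\|_{L^q(\R)}=\|v\|_{L^q}\le\|R+K\|\,\|u\|_{L^q}=\|R+K\|\,\|\tilde u\|_{L^q(\R)} .
$$
Here $\tilde u$ is an arbitrary function in $C_c^\infty(\R)$. By \eqref{multiplier}, $\varphi(i\,\cdot)$ belongs to $M_q=M_p$, with norm at most $\|R+K\|$.
\end{proof}

\begin{theorem}\label{iso}
The map $\varphi\mapsto H^\alpha_\varphi$ is an isometric algebra isomorphism from $\A_p$ onto the commutant of $G_\alpha$ on $X_p$. Its range contains every bounded matrix $H^\alpha[\mu]$, and $\|H^\alpha_\varphi\|_{\rm ess}=\|H^\alpha_\varphi\|$.
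\end{theorem}

\begin{proof}
Combine Propositions \ref{commutant}, \ref{upper} and \ref{lower}. The map is multiplicative by Lemma \ref{eigen}(ii).
\end{proof}

\section{Fredholm properties of Hausdorff matrices}\label{s4}

For $\lambda\notin\Cl(\varphi)$, the function $\varphi-\lambda$ has finitely many zeros in $\C_+$. We denote their number, with multiplicities, by $n_\varphi(\lambda)$.

\begin{theorem}\label{fredholm}
Let $\varphi\in\A_p$ and let $R=H^\alpha_\varphi$ act on $X_p$. Then
\begin{equation}\label{spectra}
\begin{gathered}
\sigma(R)=\overline{\varphi(\C_+)}\cup\Sigma_p(\varphi),\qquad\sigma_{\rm ess}(R)=\Cl(\varphi)\cup\Sigma_p(\varphi),\\
\ind(R-\lambda)=-n_\varphi(\lambda)\quad\text{for }\lambda\notin\sigma_{\rm ess}(R).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Replacing $\varphi$ by $\varphi-\lambda$, we may take $\lambda=0$, and we may assume that $\varphi\not\equiv0$. We compare the conditions
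$$
\text{(A) } R\text{ is Fredholm},\qquad\qquad\text{(B) } 0\notin\Cl(\varphi)\cup\Sigma_p(\varphi).
$$
Each implies that $\varphi$ has finitely many zeros. For (A), this is because the vectors $e_w$ with $\varphi(w)=0$ are linearly independent and lie in $\ker R^*$. So let $w_1,\dots,w_N$ be the zeros of $\varphi$, repeated according to multiplicity, and write
$$
\varphi=b\chi,\qquad b(z)=\prod_{k=1}^N\frac{z-w_k}{z+1/q}=\prod_{k=1}^N\Big(1-\frac{w_k+1/q}{z+1/q}\Big).
$$
The function $|b|$ is bounded above and below outside a compact subset of $\C_+$. Also $b(i\,\cdot)$ is invertible in $M_1$, since $1/(i\xi-w_k)$ is the Fourier transform of an integrable function. Hence $\chi$ is a zero-free element of $\A_p$, and (B) holds if and only if $\chi$ is invertible in $\A_p$. By Theorem \ref{iso}, $R=H^\alpha_bH^\alpha_\chi$. By Lemma \ref{eigen}(iii), $H^\alpha_b$ is Fredholm of index $-N$. Thus (B) implies (A), with $\ind R=-N$.

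Now assume (A). Then $H^\alpha_\chi$ is Fredholm, so $\ker(H^\alpha_\chi)^*$ is a finite-dimensional invariant subspace of $G_\alpha^*$. If it were non-zero, it would contain an eigenvector of $G_\alpha^*$, that is, some $e_w$ with $w\in\C_+$. Then $\chi(w)=0$ by \eqref{eigeneq}, which is impossible. So $H^\alpha_\chi$ is onto, and it is injective by Proposition \ref{commutant}. Its inverse commutes with $G_\alpha$. By Theorem \ref{iso}, $\chi$ is invertible in $\A_p$, and (B) holds.

Since $R$ is injective, it is invertible exactly when (A) holds and $N=0$. This gives the formula for $\sigma(R)$.
\end{proof}

\section{Sobolev-Lebesgue sequence spaces}

For $\alpha\ge0$ the kernel $k^{-\alpha}$ is summable, so the Weyl difference
$$
W^\alpha f(n):=\sum_{j=n}^\infty k^{-\alpha}(j-n)f(j)
$$
is defined for $f\in c_0$. Put $D^\alpha f:=k^{\alpha+1}W^\alpha f$. Following \cite[Definition 5.1]{AM}, for $1\le p<\infty$ we let $\tau_p^\alpha$ be the space of $f\in c_0$ such that $\|f\|_{\alpha,p}:=\|D^\alpha f\|_p$ is finite.

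Part (i) below is \cite[Theorem 5.2(i)]{AM}. Part (ii) extends \cite[Lemma 4.4]{AM}, which concerns the symbols $e^{-tz}$.

\begin{lemma}\label{sobolev}
Let $\alpha\ge0$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] $\CC_\alpha^*$ is an isometry from $\ell^p$ onto $\tau_p^\alpha$, with inverse $D^\alpha$. It maps $c_{0,0}$ onto itself, and $\tau_p^\alpha$ embeds continuously in $\ell^p$.
\item[(ii)] If $p>1$ and $\varphi\in\A_p$, then $H_\varphi\,\CC_\alpha^*=\CC_\alpha^*H^\alpha_\varphi$ on $\ell^p$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$, since $\CC_0=I$.

(i) The operator $\CC_\alpha$ is bounded on $X_q$. For $q<\infty$ this follows from Lemma \ref{gamma} and Proposition \ref{upper}; for $q=\infty$ it holds because the entries are non-negative, the rows sum to one and the columns lie in $c_0$. So $\CC_\alpha^*$ is bounded on $\ell^p$. For $g\in\ell^p$,
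$$
\CC_\alpha^*g(n)=\sum_{j\ge n}k^\alpha(j-n)g(j)/k^{\alpha+1}(j),
$$
and $\CC_\alpha^*|g|$ is a bounded sequence. Fubini's theorem and $k^{-\alpha}*k^\alpha=k^0$ give $D^\alpha\CC_\alpha^*g=g$.

Next, $D^\alpha$ is injective on $c_0$. Indeed, if $W^\alpha f=0$, then $W^mf=W^{m-\alpha}W^\alpha f=0$ for an integer $m>\alpha$. So $f$ is a polynomial, and hence zero. This proves the first claim. The others follow because $\CC_\alpha^*$ is bounded on $\ell^p$ and upper triangular with non-zero diagonal.

(ii) We have $\CC_\alpha e^0_z=(k^\alpha*k^{1/p-z})/k^{\alpha+1}=e^\alpha_z$. By \eqref{eigeneq}, both $\CC_\alpha H_\varphi^*$ and $(H^\alpha_\varphi)^*\CC_\alpha$ send $e^0_z$ to $\varphi(z)e^\alpha_z$. The vectors $e_z^0$ span a dense subspace of $\ell^q$, so these two operators coincide. Now take adjoints.
\end{proof}

\section{Hausdorff and Ces\`aro operators on $\tau_p^\alpha$}

We can now prove the main result. Recall that $H_\varphi=H[\mu]$ with $\mu(n)=\varphi(n+1/p)$.

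\begin{theorem}\label{main}
Let $1<p<\infty$ and $\alpha\ge0$.
\begin{itemize}
\item[(i)] A Hausdorff matrix maps $\tau_p^\alpha$ into itself if and only if it equals $H_\varphi$ for some $\varphi\in\A_p$. In that case $\|H_\varphi\|=\|H_\varphi\|_{\rm ess}=\|\varphi\|_{\A_p}$.
\item[(ii)] The commutant of $\CC_1$ on $\tau_p^\alpha$ is $\{H_\varphi:\varphi\in\A_p\}$. It is the closure of the polynomials in $\CC_1$ in the weak operator topology.
\item[(iii)] The spectrum, essential spectrum and index of $R=H_\varphi$ on $\tau_p^\alpha$ are given by \eqref{spectra}. If $\varphi$ is not constant, $R$ has no eigenvalues.
\item[(iv)] A transposed Hausdorff matrix extends from $c_{0,0}$ to a bounded operator on $\tau_q^\alpha$ if and only if it equals $H_\varphi^*$ for some $\varphi\in\A_p$. The extension has the norm, essential norm, spectrum and essential spectrum given in {\rm(i)} and {\rm(iii)}, and the opposite index.
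\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{sobolev}, for $\varphi\in\A_p$ the isometry $D^\alpha$ transforms $H_\varphi$ on $\tau_p^\alpha$ into $H^\alpha_\varphi$ on $\ell^p$. In particular it transforms $\CC_1$ into $G_\alpha$. So Theorems \ref{iso} and \ref{fredholm} and Proposition \ref{commutant} give the sufficiency and the norm formulas in (i), the first claim of (ii), and (iii).

Suppose that $H[\mu]$ maps $\tau_p^\alpha$ into itself. It is bounded by the closed graph theorem, and it commutes with $\CC_1$. Therefore it agrees with some $H_\varphi$, $\varphi\in\A_p$, on $\tau_p^\alpha\supset c_{0,0}$. This completes (i).

The functions $t^ke^{-t/q}$, $k\in\N_0$, span a dense subspace of $L^1(0,\infty)$, and their Laplace transforms are multiples of powers of $1/(z+1/q)$. Hence $H^\alpha_{\LL h}$ is a norm limit of polynomials in $G_\alpha$ for every $h\in L^1$. By Lemma \ref{approx}, each $H^\alpha_\varphi$ is a bounded entrywise limit of such operators, and so a weak operator limit on $\ell^p$. Since commutants are weakly closed, (ii) follows.

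For (iv), note that $H[\mu]^*$ commutes with $\CC_\alpha^*$ on $c_{0,0}$, by Lemma \ref{eigen}(ii). By Lemma \ref{sobolev}(i), $H[\mu]^*$ on $\tau_q^\alpha$ is then isometrically equivalent to $H[\mu]^*$ on $\ell^q$. It remains to apply (i) and (iii) with $\alpha=0$, and duality.
\end{proof}

At the endpoint $p=\infty$ the boundedness problem is the classical moment problem solved in \cite{Hausdorff}. The spectral formulas remain valid there.

\begin{proposition}\label{endpoint}
Let $p=\infty$, let $\nu$ be a finite measure on $[0,\infty)$, and put $\varphi=\LL\nu$ and $H_\varphi=H[(\varphi(n))_{n\ge0}]$. On $c_0$ and on $\ell^\infty$, the operator $H_\varphi$ has norm $\|\nu\|$ and satisfies \eqref{spectra}. The same holds for $H_\varphi^*$ on $\tau_1^\alpha$, $\alpha\ge0$, with the opposite index.
\end{proposition}

\begin{proof}
The matrices \eqref{euler} with $p=\infty$ and $\alpha=0$ have non-negative entries, row sums one and columns in $c_0$. So $H_\varphi$ acts on $c_0$ with norm at most $\|\nu\|$. The hyperplane $\{f(0)=0\}$ is invariant. After a shift of indices, the restriction to it is $H^1_\varphi$, to which Theorems \ref{iso} and \ref{fredholm} apply. On the quotient, $H_\varphi$ is multiplication by $\varphi(0)$.

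Hence $\|H_\varphi\|\ge\|H^1_\varphi\|=\|\nu\|$, and $H_\varphi$ and $H_\varphi^1$ have the same essential spectrum and indices. Each point of $\sigma(H^1_\varphi)$ is in the essential spectrum or has non-zero index, and $\varphi(0)\in\sigma(H^1_\varphi)$. So the spectra agree as well. We pass to $\ell^1$ and $\ell^\infty$ by duality, and to $\tau_1^\alpha$ as in the proof of Theorem \ref{main}(iv).
\end{proof}

The next theorem shows to what extent the spectrum is the closed range of the symbol. Its second part rests on a theorem of Igari \cite[Theorem 1]{Igari}: if $1\le p<2$ and $\Phi$ is a function on $[-1,1]$ such that $\Phi(m)\in M_p$ for all $m\in M_1$ with range in $[-1,1]$, then $\Phi$ extends to an entire function.

\begin{theorem}\label{natural}
Let $1<p<\infty$ and $\alpha\ge0$, and let $H_\varphi$ act on $\tau_p^\alpha$.
\begin{itemize}
\item[(i)] In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} of Lemma \ref{tame}, $\sigma(H_\varphi)=\overline{\varphi(\C_+)}$ and $\sigma_{\rm ess}(H_\varphi)=\Cl(\varphi)$.
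\item[(ii)] If $p\ne2$ and $L>0$, there is a finite measure $\nu$ with compact support in $[0,\infty)$ such that $\varphi=\LL\nu$ satisfies $|\varphi|\le1$ on $\C_+$, while $H_\varphi$ has spectral radius at least $L$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Lemma \ref{tame}.

For (ii), apply Igari's theorem to $\Phi(x)=1/(1+x^2)$ and recall that $M_p=M_q$. We obtain a real-valued $m\in M_1$ whose spectrum in $M_p$ contains a point $\lambda\in\{i,-i\}$. Choose $c$ with $e^c=2L+1$. Then $e^{-c\lambda m}=\hat\nu_1$ for a finite measure $\nu_1$. This function is unimodular, and $e^c$ lies in its spectrum in $M_p$.

Let $\nu_2$ be the restriction of $\nu_1$ to an interval $[-T,T]$ so large that $\|\nu_1-\nu_2\|\le1$. Then $|\hat\nu_2|\le2$. The spectral radius is subadditive on the commutative algebra $M_p$, so that of $\hat\nu_2$ is at least $2L$. Put $\nu=\frac12\delta_T*\nu_2$ and $\varphi=\LL\nu$. Then $|\varphi|\le1$ on $\C_+$. Since translations are isometries of $L^p(\R)$, Theorem \ref{main}(i) gives
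$$
\|H_\varphi^n\|=\|\hat\nu^n\|_{M_p}=2^{-n}\|\hat\nu_2^n\|_{M_p}\ge L^n,\qquad n\in\N.\qedhere
$$
\end{proof}

\begin{theorem}\label{cesaro}
Let $1<p<\infty$, $\alpha\ge0$ and $\beta\in\C\setminus\{0,-1,-2,\dots\}$. Then $\CC_\beta$ is bounded on $\tau_p^\alpha$ if and only if $\Real\beta\ge0$. In that case
$$
\|\CC_\beta\|=\|\CC_\beta\|_{\rm ess}=\|\varphi_\beta\|_{\A_p},\qquad\sigma(\CC_\beta)=\overline{\varphi_\beta(\C_+)},
$$
and the following statements hold.
\begin{itemize}
\item[(i)] If $\Real\beta>0$, then $\sigma_{\rm ess}(\CC_\beta)=\Gamma_{p,\beta}$.
\item[(ii)] If $\beta=i\gamma$ with $\gamma$ real, then $\CC_\beta$ is invertible and $\sigma_{\rm ess}(\CC_\beta)=\Gamma_{p,\beta}\cup\Omega_\gamma$.
\item[(iii)] Outside the essential spectrum, $\ind(\CC_\beta-\lambda)=-n_{\varphi_\beta}(\lambda)$.
\end{itemize}
The same is true of $\CC_\beta^*$ on $\tau_q^\alpha$, with the opposite index. For $\Real\beta>0$, the formulas for the spectrum, essential spectrum and index also hold with $p=\infty$, for $\CC_\beta$ on $\ell^\infty$ and for $\CC_\beta^*$ on $\tau_1^\alpha$.
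\end{theorem}

\begin{proof}
If $\Real\beta<0$, the sequence $1/k^{\beta+1}$ is unbounded, so it is not interpolated by a function in $\A_p$. If $\Real\beta\ge0$, then $\CC_\beta=H_{\varphi_\beta}$, and we apply Lemma \ref{gamma}, Theorem \ref{main} and Proposition \ref{endpoint}. In (ii), $0\notin\overline{\varphi_\beta(\C_+)}$ because $\varphi_\beta$ has no zeros on $\overline{\C_+}$ and $0\notin\Omega_\gamma$.
\end{proof}

\begin{remark}
Let $Pu(x)=\frac1x\int_0^xu$ be the Hardy operator on $L^p(0,\infty)$, $1<p<\infty$. In the notation of Proposition \ref{upper}, $P=P_h$ with $h(t)=e^{-t/q}$. Therefore
$$
\|r(\CC_1)\|_{\tau_p^\alpha\to\tau_p^\alpha}=\|r(P)\|_{L^p\to L^p}
$$
for every complex polynomial $r$ and every $\alpha\ge0$. For $r(x)=x-1$ and $\alpha=0$ this is the coincidence of norms found by Sinnamon \cite{Sinnamon}, who computed the left side directly. The right side had been computed in that case by Strzelecki \cite{Strzelecki}, completing earlier work.
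\end{remark}

\begin{remark}
Two points in the arXiv version of \cite{AM} need care. First, the spectrum of $\CC_\beta$ is deduced there from that of $\CC_\beta^*$, on the ground that the two are adjoint for the pairing $\langle D^\alpha f,D^\alpha g\rangle$. This fails for $\alpha>0$. With $f=g=(1,0,0,\dots)$ one has $\langle D^\alpha\CC_1f,D^\alpha g\rangle=1/(\alpha+1)$, whereas $\langle D^\alpha f,D^\alpha\CC_1^*g\rangle=1$. Theorem \ref{cesaro} shows that the stated spectrum is nevertheless correct for $1<p<\infty$.

Second, we have left aside $\tau_\infty^\alpha$ for $\alpha>0$, because with the definition given there it need not be complete. For instance, $D^1$ maps $\tau^1_\infty$ onto the set of bounded $g$ for which $\sum g(n)/(n+1)$ converges. This set contains $c_{0,0}$ but not all of $c_0$.
\end{remark}

\section{Spectral curves, final comments}

The paper \cite{AM} closes with three questions on the curves $\Gamma_{p,\beta}$ for real $\beta$. They ask where these curves meet the axes when $\beta\le1$, how often and where they do so when $\beta>1$, and whether the unit circle is their envelope when $p=\infty$. Parts (ii)--(iv) below answer them. We understand the envelope as the boundary of the region swept out by the curves. The functions $\rho_\beta$ and $\theta_\beta$ are those of \eqref{polar}, and for $p=\infty$ the operator acts on $\ell^\infty$.

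\begin{theorem}
Let $1<p\le\infty$ and $\beta>0$.
\begin{itemize}
\item[(i)] If $t>0$ and $\lambda=\rho_\beta(t)e^{i\vartheta}\notin\Gamma_{p,\beta}$, then
$$
\ind(\CC_\beta-\lambda)=-\#\{k\in\mathbb Z:\ |\vartheta+2\pi k|<\theta_\beta(t)\}.
$$
Consequently $\sigma(\CC_\beta)=\{0\}\cup\{\rho_\beta(t)e^{i\vartheta}:t\ge0,\ |\vartheta|\le\theta_\beta(t)\}$, and $0$ is an interior point of the spectrum if and only if $\beta>2$.
\item[(ii)] If $\beta\le1$, then $\Gamma_{p,\beta}\setminus\{0\}\subset\C_+$, and the only real points of $\Gamma_{p,\beta}$ are $0$ and $\varphi_\beta(0)$.
\item[(iii)] Let $\beta>1$. For each integer $0\le k<\beta$ there is a unique $t_k\ge0$ with $\theta_\beta(t_k)=k\pi/2$. The non-zero points of $\Gamma_{p,\beta}$ on the axes are exactly the points $(\pm i)^k\rho_\beta(t_k)$. Of these, $\lceil\beta/2\rceil$ are real and $2\lceil(\beta-1)/2\rceil$ are imaginary.
\item[(iv)] $\bigcup_{\beta>0}\Gamma_{\infty,\beta}=\D\cup\{1\}$, and each point of $\D$ lies on $\Gamma_{\infty,\beta}$ for arbitrarily large $\beta$.
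\end{itemize}
\end{theorem}

\begin{proof}
(i) By the argument principle, $n_{\varphi_\beta}(\lambda)$ is the winding number about $\lambda$ of the curve $\varphi_\beta(is)$, as $s$ decreases from $+\infty$ to $-\infty$. This is the net number of crossings of the ray $\{r\lambda:r>1\}$. By Lemma \ref{phase}(i), only the arc $|s|<t$ can meet that ray. Along this arc a continuous argument goes from $-\theta_\beta(t)$ to $\theta_\beta(t)$, and neither value is in $\vartheta+2\pi\mathbb Z$. So Theorem \ref{cesaro} gives the index.

By the maximum principle, $|\varphi_\beta|<\rho_\beta(0)$ on $\C_+$, and the description of the spectrum follows. By Lemma \ref{phase}, $\theta_\beta(t)<\pi$ for all $t$ if $\beta\le2$, while $\theta_\beta(t)>\pi$ for large $t$ if $\beta>2$. This proves the last claim.

(ii) By Lemma \ref{phase}(ii), $0<\theta_\beta(t)\le\theta_1(t)<\pi/2$ for $t>0$.

(iii) By Lemma \ref{phase}(iii), $\theta_\beta$ is a bijection from $[0,\infty)$ onto $[0,\beta\pi/2)$. The moduli $\rho_\beta(t_k)$ are distinct. Each even $k$ gives one real point, and each odd $k$ gives two imaginary points.

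(iv) Here $\varphi_\beta(0)=1$, so the union lies in $\D\cup\{1\}$, and every curve contains $0$ and $1$. Fix $0<r<1$ and define $t(\beta)>0$ by $\rho_\beta(t(\beta))=r$. This function is continuous, since $\rho_\beta(t)$ is jointly continuous and strictly decreasing in $t$. By \eqref{polar},
$$
\rho_\beta(t)^2\ge\prod_{k\ge1}(1+t^2/k^2)^{-1}.
$$
Hence $t(\beta)\ge t^*$ for some $t^*>0$ which depends only on $r$. By Lemma \ref{phase}, for $\beta\ge1$ we have $\theta_\beta(t(\beta))\ge\theta_\beta(t^*)$, and this tends to $\infty$ with $\beta$. So the point $\varphi_\beta(it(\beta))$ goes round the circle $|\lambda|=r$ infinitely many times as $\beta\to\infty$.
\end{proof}

\end{document}
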